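# The price of dependence in sparse vector autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error bounds for sparse vector autoregressions (VAR) contain a factor that measures the stability of the process and diverges near a unit root. We determine what remains of this factor in the worst case. Consider all stable Gaussian VAR models of fixed order and dimension $p$, with $k$ nonzero coefficients, bounded transition matrices and a well-conditioned but unknown error covariance. We show that the minimax squared error from $N$ stationary observations is $k\log p/N+k^4/N^2$, up to powers of $\log k$ in the second term and in the required sample size. No margin of stability is assumed. The upper bound is attained by a lasso on estimated prediction errors, and rests on a deviation bound that holds uniformly over stationary Gaussian designs. The lower bound shows that uniform consistency needs about $k^2$ observations. For VAR(1) models with known error covariance, the second term disappears.

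## 1. Introduction

Large vector autoregressions are fitted routinely in economics, finance and the life sciences, often to highly persistent series. The theory of regularized estimation for these models is weakest when persistence is strong. This paper asks how much of that weakness belongs to the problem itself.

We observe $X^0,\dots,X^T$ from the stationary solution of the $p$-dimensional model

$$X^t=A_1X^{t-1}+\dots+A_dX^{t-d}+\varepsilon^t,\qquad \varepsilon^t\overset{\text{i.i.d.}}{\sim}N(0,\Sigma). \tag{1.1}$$

The model is *stable* if $\mathcal A(z)=I-\sum_hA_hz^h$ is invertible for $|z|\le1$. Write $B=[A_1,\dots,A_d]$ and $N=T-d+1$. Let $\mu_{\min}(\mathcal A)$ and $\mu_{\max}(\mathcal A)$ be the extreme eigenvalues of $\mathcal A^*(z)\mathcal A(z)$ over $|z|=1$.

Basu and Michailidis (2015, Propositions 4.1–4.3) proved that the lasso estimates a $k$-sparse $B$ with squared error of order

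$$\mu_{\min}(\mathcal A)^{-2}\,\frac{k\log p}{N},$$

when $d$, $\mu_{\max}(\mathcal A)$ and the condition number of $\Sigma$ are bounded. Their sample size requirement contains a similar factor. They interpret this factor as a price of dependence, and suggest that their bounds can be sharpened for strongly dependent processes. The factor is $(1-\rho)^{-4}$ for $A_1=\rho I$ with $0<\rho<1$. It is at least $16^r$ for the $r\times r$ matrix with $1/2$ on the diagonal and $1$ just below it.

One would like to drop the factor altogether, and obtain the rate $k\log p/N$ for every stable model once $N\gtrsim k\log p$. We show that this statement is false, and we find what replaces it.

Let $\mathcal V$ be the class of stable models (1.1) with

$$I\preceq\Sigma\preceq\kappa I,\qquad \mu_{\max}(\mathcal A)\le\mu .$$

There is no restriction on $\mu_{\min}(\mathcal A)$. Let $\mathcal V(k)$ be the subclass in which $B$ has at most $k$ nonzero entries. Let $\mathcal R$ be the infimum of those $r$ for which some estimate satisfies $\|\hat B-B\|_F^2\le r$ with probability at least $3/4$ under every model in $\mathcal V(k)$.

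**Theorem 1.1.** *Fix $d\ge1$, $\kappa\ge2$ and $\mu\ge100$. There are positive constants $c,C,k_0$, depending only on these, such that the following hold for $k_0\le k\le p$.*

*(a) For every $N$,*
$$\mathcal R\ge c\min\Big\{1,\ \frac{k\log p}{N}+\frac{k^4}{N^2\log^4k}\Big\}.$$

*(b) If $N\ge C(k\log p+k^2\log k)$, then*
$$\mathcal R\le C\Big(\frac{k\log p}{N}+\frac{k^4\log^2k}{N^2}\Big).$$

*(c) If $d=1$, $\Sigma$ is known and $N\ge Ck\log p$, then a squared error of $Ck\log p/N$ is attainable uniformly over $\mathcal V(k)$.*

Thus the price of dependence is an additive term that involves only $k$ and $N$. Up to powers of $\log k$, uniform consistency begins at $N\asymp k\log p+k^2$, and the rate for independent data is reached at $N\asymp k\log p+k^3/\log p$. The upper bounds do not need $k\le p$.

The estimate in (b) starts from a best subset fit. A polynomial-time variant also attains the rate $k\log p/N$ uniformly, from a larger sample. When each row of $B$ has at most $s$ nonzero entries, we show that the uniform sample size is $s^2$, up to logarithms.

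**Outline of the paper.** Section 2 establishes deviation bounds that involve no measure of stability. Section 3 describes the estimates and their properties, and compares them with earlier work. Section 4 contains the lower bounds, and Section 5 lists what remains open. The remaining proofs are in the Appendix.

**Notation.** We assume $p\ge2$ and put $q=dp$. Stack the lags as $x_t=(X^{t-1};\dots;X^{t-d})\in\mathbb R^q$. The matrices $\mathcal Y,\mathcal X,E$ have rows $(X^t)',x_t',(\varepsilon^t)'$ for $d\le t\le T$, so that $\mathcal Y=\mathcal XB'+E$.

For matrices, $\|\cdot\|$ is the operator norm, while $\|\cdot\|_1$ and $\|\cdot\|_{\max}$ are entrywise norms. The set $\mathcal I(B)$ consists of the coordinates $j$ for which row $j$ or column $j$ of some $A_h$ is nonzero. Hence $|\mathcal I(B)|\le2k$ on $\mathcal V(k)$.

Constants $c,C$ depend only on $(d,\kappa,\mu)$ unless they are called absolute. "With high probability" means with probability at least $1-p^{-10}$. Enlarging the constants improves the exponent, so a bounded number of such events may be intersected.

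We often use the Hanson–Wright inequality [Rudelson and Vershynin (2013)]. For a standard Gaussian vector $g$, with probability at least $1-2e^{-x}$,
$$|g'Mg-\operatorname{tr}M|\le C(\|M\|_F\sqrt x+\|M\|x).$$

## 2. Deviation bounds for stationary Gaussian time series

Martingale bounds for least squares depend on how much the determinant of the Gram matrix grows along the sample. Our first result shows that stationarity alone limits this growth. The constants in Propositions 2.1–2.3 are absolute.

**Proposition 2.1** (Growth of Gram determinants). *Let $\{W_t\}$ be a centered stationary Gaussian process in $\mathbb R^m$, and let $V_n=\sum_{t=1}^nW_tW_t'$. For $n\ge m$,*
$$\mathbb E\det V_n\le23^m\,n^{m^2}\,\mathbb E\det V_m .$$

The resulting deviation bound allows for additional regressors $W_t^\circ$, which need only be predictable.

**Proposition 2.2** (Self-normalized bound). *Let $\xi_t\sim N(0,\sigma^2)$ be $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$. Let $W_t\in\mathbb R^m$ and $W_t^\circ\in\mathbb R^r$ be $\mathcal F_{t-1}$-measurable. Suppose that $\{W_t\}$ is as in Proposition 2.1, with a spectral density and a nonsingular covariance. Let $\mathcal W,\mathcal W^\circ$ be the data matrices with $n\ge\max\{m,2\}$ rows, and put $L=\log(\det V_n/\det V_m)$, with $L=0$ if $m=0$. For $x\ge1$, each of the following has probability at least $1-e^{-x}$.*

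*(a) $L\le C(m^2\log n+mx)$.*

*(b) For all $v$ and $v^\circ$,*
$$\langle\xi,\mathcal Wv+\mathcal W^\circ v^\circ\rangle^2\le C\sigma^2\Big[L+m+r\log\Big(1+\frac{\|\mathcal W^\circ\|^2}{n}\Big)+x\Big]\Big[\|\mathcal Wv\|^2+\|\mathcal W^\circ v^\circ\|^2+n\|v^\circ\|^2\Big].$$

*In particular, with probability at least $1-2e^{-x}$, the projection $P$ onto the column span of $\mathcal W$ satisfies*
$$\|P\xi\|^2\le C\sigma^2(m^2\log n+mx). \tag{2.1}$$

The next bound needs no upper bound on the spectrum.

**Proposition 2.3** (Sparse eigenvalues). *Let $\{X^t\}$ be centered, stationary and Gaussian, with spectral density $f_X\succeq(\nu/2\pi)I$. Let $\mathcal X$ be its design matrix with $d$ lags and $N\ge C\min\{m,d\}\,m\log q$ rows. With high probability, $\|\mathcal Xv\|^2\ge\nu N\|v\|^2/2$ for all $m$-sparse $v$.*

On $\mathcal V$ we have $2\pi f_X=\mathcal A^{-1}\Sigma(\mathcal A^{-1})^*\succeq I/\mu$, so we may take $\nu=1/\mu$.

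**Proposition 2.4** (Deviation condition). *Consider a model in $\mathcal V(k)$, and let $m\ge k$ and $N\ge Cm\log p$. Fix $0\le h\le d$ and a block of $n\in[N/2,N]$ consecutive times $t$. Let $E$ have rows $(\varepsilon^t)'$, and let $P_S$ project onto the span of the columns $S$ of the matrix with rows $x_{t-h}'$. With high probability, for all $r\le m$, all $|S|\le r$ and all $r$-sparse $u$,*
$$\|P_SEu\|^2\le C(r^2\log N+r\log p)\|u\|^2 .$$

*Proof of Proposition 2.1.* Let $\tilde W=(W+iW^\dagger)/\sqrt2$, where $W^\dagger$ is an independent copy of $W$. For $\mathbf t=(t_1,\dots,t_m)$ with $1\le t_1<\dots<t_m\le n$, put
$$\phi(\mathbf t)=\mathbb E\,|\det[\tilde W_{t_1},\dots,\tilde W_{t_m}]|^2 .$$
We claim that
$$\phi(\mathbf t)\le n^{m(m-1)}\phi(1,\dots,m) \tag{2.2}$$
for every stationary circular complex Gaussian process.

Both sides are polynomials in finitely many autocovariances. By approximation, we may therefore assume that the spectral measure has finite support. Then $\tilde W_t=\sum_bz_b^ty_b$, where $|z_b|=1$ and the $y_b$ are independent centered Gaussian vectors. By the Cauchy–Binet formula,
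$$\det[\tilde W_{t_a}]_{a\le m}=\sum_{|\beta|=m}\det[y_b]_{b\in\beta}\ \det[z_b^{t_a}]_{b\in\beta,\,a\le m}.$$
The terms are orthogonal, since each is linear in every $y_b$ that it contains. Hence
$$\phi(\mathbf t)=\sum_\beta\mathbb E|\det[y_b]|^2\ |\det[z_b^{t_a}]|^2 .$$

The ratio $\det[z_b^{t_a}]/\det[z_b^a]$ is a Schur polynomial. Its coefficients are nonnegative and sum to $\prod_{a<a'}(t_{a'}-t_a)/(a'-a)$ [Macdonald (1995), Chapter I]. Its modulus on the torus is thus at most $n^{m(m-1)/2}$. This proves (2.2).

To return to real variables, write
$$\det[W_{t_a}]=Q(g)=\sum_{|\alpha|=m}c_\alpha g^\alpha,$$
where $g$ is standard Gaussian in $\mathbb R^{m^2}$. Then $\phi(\mathbf t)=\sum c_\alpha^2\alpha!$. This is also the squared norm of the top Hermite component of $Q$, so $\phi(\mathbf t)\le\mathbb EQ^2$. Conversely, Cauchy–Schwarz gives $Q(g)^2\le\phi(\mathbf t)\|g\|^{2m}/m!$, and $\mathbb E\|g\|^{2m}\le(3m^2)^m$. Therefore $\mathbb EQ^2\le(3em)^m\phi(\mathbf t)$.

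Finally, $\det V_n=\sum_{\mathbf t}\det[W_{t_a}]^2$ has at most $(en/m)^m$ terms, and $3e^2<23$. ∎

*Proof of Proposition 2.2.* (a) By the ergodic theorem, $\mathbb E\det V_n>0$ for large $n$. Proposition 2.1 then gives $\mathbb E\det V_m>0$. Now $\det V_m=Q^2$, where $Q$ is a polynomial of degree $m$ in Gaussian variables. The inequality of Carbery and Wright (2001) states that
$$\mathbb P\{Q^2\le\epsilon^2\,\mathbb EQ^2\}\le Cm\epsilon^{1/m}.$$
Take $\epsilon=(e^{-x}/2Cm)^m$. Markov's inequality gives $\det V_n\le2e^x\,\mathbb E\det V_n$ with probability at least $1-e^{-x}/2$. Proposition 2.1 now yields (a).

(b) The times $t\le m$ are handled by Cauchy–Schwarz and the chi-square bound $\sum_{t\le m}\xi_t^2\le C\sigma^2(m+x)$. For the other times, condition on $\mathcal F_m$ and put
$$w_t=(W_t;W_t^\circ),\qquad U_0=\operatorname{diag}(V_m,nI_r),\qquad U=U_0+\sum_{t>m}w_tw_t',\qquad M=\sum_{t>m}\xi_tw_t .$$
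Theorem 1 of Abbasi-Yadkori, Pál and Szepesvári (2011) gives, with probability at least $1-\delta$,
$$M'U^{-1}M\le\sigma^2\log\frac{\det U}{\det U_0}+2\sigma^2\log\frac1\delta .$$
The diagonal blocks of $U$ are $V_n$ and a matrix bounded by $nI+\mathcal W^{\circ\prime}\mathcal W^\circ$. The determinant of $U$ is at most the product of their determinants, and $U$ is at most twice its block diagonal part. Cauchy–Schwarz in the norm defined by $U$ completes the proof. ∎

*Proof of Proposition 2.3.* In law, $X^t=\sqrt\nu\,G^t+W^t$, where $G$ is standard white noise and $W$ is an independent stationary process. Let $\mathcal G,\mathcal W$ be their design matrices. Fix a set $S$ of at most $m$ columns, condition on $W$, and let $\Pi$ project onto the orthogonal complement of the span of $\mathcal W_S$. Then
$$\|\mathcal X_Sv\|\ge\sqrt\nu\,\|\Pi\mathcal G_Sv\| .$$

For a unit vector $v$, the covariance of $\mathcal G_Sv$ has trace $N$. Its norm is at most $r=\min\{m,d\}$, since $\mathcal G_Sv$ is a sum of at most $r$ white noise vectors, one for each lag, whose variances sum to one. Hence
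$$\big|\,\|\Pi\mathcal G_Sv\|^2-N\big|\le mr+C(\sqrt{rNx}+rx)$$
with probability at least $1-2e^{-x}$. Take $x=Cm\log q$, and apply a union bound over $S$ and over a $1/4$-net of the sphere. This gives $\|\mathcal G_S'\Pi\mathcal G_S-NI\|\le N/2$ for all $S$. ∎

*Proof of Proposition 2.4.* Call a column *active* if the row of $B$ for its coordinate is nonzero. There are at most $dk$ active columns, and every other column is a lagged coordinate of $\varepsilon$. Split the columns in $S$ into the active ones $\mathcal W$ and the others $\mathcal W^\circ$. With high probability, the following hold simultaneously.

1. For all $S$, $\|\mathcal W^\circ\|^2\le Cn$. This follows from the Hanson–Wright inequality and a net.
2. The conclusion of Proposition 2.3 holds. Together with item 1, it bounds the last bracket in Proposition 2.2(b) by $C\|\mathcal Wv+\mathcal W^\circ v^\circ\|^2$.
3. Every set of $a\le m$ active columns has $L\le C(a^2\log N+a\log p)$. This is Proposition 2.2(a) with $x=a\log(2dk)+C\log p$.
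4. Proposition 2.2(b) holds with $\xi=Eu$ and $x=Cr\log p$, for every $r$, every $S$, and every $u$ in a $1/2$-net of each $r$-dimensional coordinate sphere.

These give the claim on the nets. It extends to all $u$ because $u\mapsto\|P_SEu\|$ is a seminorm. ∎

## 3. Transition matrix estimation in sparse VAR models

### 3.1. Estimation procedure

The procedure has two steps. The first produces a pilot $\check B$ with small prediction error. The *best subset pilot* minimizes $\|\mathcal Y-\mathcal X\bar B'\|_F^2$ over all $\bar B$ with at most $k$ nonzero entries.

The *greedy pilot* runs in polynomial time. For a set $\mathcal I$ of coordinates, let $\check B(\mathcal I)$ be the least squares fit subject to $\mathcal I(\bar B)\subseteq\mathcal I$. Start from the set $\mathcal I_0$ of the $k$ coordinates with the largest values of $\sum_{t=0}^T(X_j^t)^2$, or from all coordinates if $p\le k$. Then, $\lceil Ck\log N\rceil$ times, add the one or two coordinates that reduce the residual sum of squares the most.

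The second step removes from the regressors the part that was predictable $d$ steps earlier. Let $\check A$ be the $q\times q$ companion matrix of $\check B$. For the $n=N-d$ times $2d\le t\le T$, put
$$\hat z_t=x_t-\check A^dx_{t-d},\qquad \hat y_t=X^t-\check B\check A^dx_{t-d}.$$
The estimate is
$$\hat B\in\operatorname*{argmin}_{\bar B}\ \frac1n\sum_t\|\hat y_t-\bar B\hat z_t\|^2+\lambda\|\bar B\|_1. \tag{3.1}$$
For $d=1$, this is the lasso of $X^t-\check B^2X^{t-2}$ on $X^{t-1}-\check BX^{t-2}$.

When $d=1$ and $\Sigma$ is known, we use a different estimate. For each $\mathcal I$ with $|\mathcal I|\le4k$, regress $X_{\mathcal I}^t$ on $(X_{\mathcal I}^{t-1},X_{\mathcal I}^{t+1})$ over the times $t=1,4,7,\dots\le T-1$. Let $\hat C_{\mathcal I}$ be the coefficient of $X_{\mathcal I}^{t-1}$, and let $\hat V_{\mathcal I}$ be the unbiased residual covariance. With $\Omega_{\mathcal I}=(\Sigma_{\mathcal{II}})^{-1}$, define
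$$\tau(\bar B)=\max_{\mathcal I,\Theta}\ \big\langle\Omega_{\mathcal I}\Theta,\ \hat C_{\mathcal I}-\hat V_{\mathcal I}\Omega_{\mathcal I}\bar B_{\mathcal{II}}\big\rangle. \tag{3.2}$$
The maximum is over $\mathcal I\supseteq\mathcal I(\bar B)$ with $|\mathcal I|\le4k$, and over $2k$-sparse $\Theta$ with $\|\Theta\|_F\le1$. The estimate minimizes $\tau$ over $k$-sparse matrices, to within $1/N$.

### 3.2. Theoretical properties

We say that $\check B$ is an *$(m,D)$-pilot* if
$$|\mathcal I(B)\cup\mathcal I(\check B)|\le m,\qquad \|\mathcal X(\check B-B)'\|_F^2\le D .$$

**Proposition 3.1** (Pilots). *For every model in $\mathcal V(k)$, the following hold with high probability, provided that $N\ge Cm\log p$.*

*(a) The best subset pilot is an $(m,D)$-pilot with $m=4k$ and $D=C(k^2\log N+k\log p)$.*

*(b) The greedy pilot is an $(m,D)$-pilot with $m=\lceil Ck\log N\rceil$ and $D=C(m^3\log N+m^2\log p)$.*

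**Proposition 3.2** (Estimation error). *Let $m\ge2k$, $D\ge m^2\log N+m\log p$ and $N\ge CD$. For every model in $\mathcal V(k)$, with high probability the following holds simultaneously for all $(m,D)$-pilots. If*
$$\lambda\ge C\Big(\sqrt{\frac{\log p}{N}}+\frac{D}{N\sqrt k}\Big),$$
*then every solution of (3.1) satisfies $\|\hat B-B\|_F\le C\sqrt k\,\lambda$.*

**Remarks.** (a) With the best subset pilot and the smallest admissible $\lambda$, the squared error is at most
$$C\Big(\frac{k\log p}N+\frac{k^4\log^2N}{N^2}\Big).$$
If $N\le k^4$, then $\log N\le4\log k$. If $N>k^4$, the second term is dominated by the first. Also, $N\ge Ck^2\log k$ with $C$ large implies the required bound $N\ge C'k^2\log N$. This proves Theorem 1.1(b).

(b) With the greedy pilot, the whole procedure runs in polynomial time. It attains the squared error $Ck\log p/N$ uniformly over $\mathcal V(k)$ once $N\ge Ck^5\log^8N\,\log p$.

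(c) No sample splitting is needed, because the event in Proposition 3.2 does not depend on the pilot.

The next result is Theorem 1.1(c).

**Proposition 3.3** (Known error covariance). *Let $d=1$ and $N\ge Ck\log p$. For every model in $\mathcal V(k)$, the estimate based on (3.2) satisfies $\|\hat B-B\|_F^2\le Ck\log p/N$ with high probability.*

Our last upper bound restricts only the number of nonzero entries in each row. Its constant is absolute, so $d$ may be arbitrarily large.

**Proposition 3.4** (Row sparsity). *Consider a model in $\mathcal V$ in which each row $B_j$ has at most $s$ nonzero entries. Estimate each row by best subset regression of size $s$. If $N\ge Cs^2\log q$, then with high probability*
$$\max_j\|\hat B_j-B_j\|^2\le C\kappa\mu\,\frac{s^2\log(qN)}{N}.$$

### Comparison with existing results

The lasso bounds of Basu and Michailidis (2015), Kock and Callot (2015), Fattahi, Matni and Sojoudi (2019) and Wong, Li and Tewari (2020) depend on a stability margin or a mixing rate. None is uniform over $\mathcal V(k)$. They remain the appropriate results for well-conditioned processes observed on fewer than $k^2$ time points. Vu, Lokhov and Vuffray (2025) treat symmetric transition matrices entrywise, with a sample size proportional to $(1-\rho(A_1))^{-4}$, where $\rho$ is the spectral radius.

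The closest work is the theory of learning without mixing of Simchowitz et al. (2018). Ziemann et al. (2023) survey it and apply it to best subset estimation of sparse autoregressions. There, dependence enters through the logarithm of a ratio of Gramians, and we use the same martingale method. For a process started at zero, that logarithm is $O(k\log N)$ on $\mathcal V(k)$, which leads to a bound like that of our best subset pilot. Under stationarity it is unbounded. Proposition 2.1 removes this obstacle, and the second step removes the extra factor from the leading term.

Chen et al. (2026) show that the lasso can be inconsistent with cointegrated regressors, and use folded concave penalties instead. Their persistent regressors are local to a unit root of order one, whereas $\mathcal V(k)$ allows near-unit roots of high multiplicity.

The second step adapts lag augmentation [Toda and Yamamoto (1995); Hecq, Margaritella and Smeekes (2023)] and partialling out [Belloni, Chernozhukov and Hansen (2014)]. The two-sided regression in (3.2) is the coding method of Besag (1974). The analysis of the greedy pilot follows that of forward selection [Das and Kempe (2011)].

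## 4. Lower bounds

The lower bounds of Simchowitz et al. (2018) and Jedra and Proutiere (2019) reflect the parametric rate. Tsiamis and Pappas (2021) use chains of integrators to obtain much larger lower bounds when the noise is degenerate. We also use such a chain, but with well-conditioned noise. The mechanism is related to the inconsistency of least squares under repeated explosive roots [Phillips and Magdalinos (2013)], although all our models are stable.

**Proposition 4.1** (Second-order term). *Let $m\ge2$, $\ell=\lceil\log_2m\rceil$ and $p\ge3m$. For every estimate $\hat B$, there is a stable VAR(1) model such that*

- *$I\preceq\Sigma\preceq2I$ and $\mu_{\max}(\mathcal A)\le100$;*
- *$B$ has at most $3m$ nonzero entries in each row, and at most $9m\ell$ in total;*
- *for an absolute constant $c>0$,*
$$\mathbb P\big\{\|\hat B-B\|_{\max}\ge c\min\{1,m^2/T\}\big\}\ge1/3 .$$

**Proposition 4.2** (First-order term). *For $k_0\le k\le p$, we have $\mathcal R\ge c\min\{1,k\log p/N\}$. This holds even when $\Sigma=I$ is known.*

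**Remarks.** (a) A VAR(1) model is also a VAR($d$) model, and $T\le dN$. Taking $m=\lfloor k/(18\log_2k)\rfloor$ and using both propositions proves Theorem 1.1(a).

(b) Taking $m=\lfloor s/3\rfloor$ shows that the sample size $s^2$ in Proposition 3.4 is optimal up to logarithms. In particular, an unrestricted stable $p$-dimensional system with unknown $\Sigma$ cannot be learned uniformly from $o(p^2)$ observations, even entrywise.

The idea behind Proposition 4.1 is as follows. A notch of width $\eta$ and order $2m$ in the spectrum changes a coefficient by about $m\eta$. When $\eta$ is a small multiple of $m/T$, the notch cannot be seen once polynomial trends of degree less than $m$ have been removed. Adding $2m$ nearly deterministic series with unknown coefficients forces every estimate to remove such trends.

*Proof of Proposition 4.1.* Additional observations can only help, so assume that $T\ge m^2$. All constants in this proof are absolute.

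*Step 1: a family of stable matrices.* Define the $m\times m$ matrix $J$ by $Je_j=e_j+5e_{j+1}$, where $e_{m+1}=0$. Let $F$ consist of the first $\ell$ columns of $I_m$, and let $F_\perp$ consist of the others. Let $0<\eta\le c_0m/T$, where $c_0$ is a small constant, and put $\gamma=\eta^{2m}5^{2-2m}$. Consider minimizing
$$\sum_{t\ge0}\gamma(e_m'x_t)^2+\sum_{t\ge1}\|u_t\|^2\qquad\text{subject to}\qquad x_t=Jx_{t-1}+Fu_t .$$

The pair $(J,F)$ is controllable and $(e_m',J)$ is observable. Linear quadratic control theory [Anderson and Moore (1990)] therefore gives the following facts. The minimal cost is a quadratic form $\|x_0\|_P^2=x_0'Px_0$. With
$$R=I+F'PF,\qquad K=R^{-1}F'P,$$
the optimal control is $u_t=-KJx_{t-1}$. The matrix $J_\eta=J-FKJ$ has spectral radius less than one. Finally, if $v(y)=\min_u\{\|u\|^2+\|y+Fu\|_P^2\}$, then
$$\|x\|_P^2=\gamma|e_m'x|^2+v(Jx),\qquad \|u\|^2+\|y+Fu\|_P^2=\|u+Ky\|_R^2+v(y). \tag{4.1}$$

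For $z=e^{-i\theta}\ne1$, apply (4.1), extended to complex vectors, to $x=(I-zJ)^{-1}Fu$ and $y=zJx$. Since $x=y+Fu$ and $v(y)=v(Jx)$, we obtain Kalman's identity
$$\mathcal D(z)^*R\,\mathcal D(z)=I+\gamma h^*h, \tag{4.2}$$
where
$$\mathcal D(z)=I+zKJ(I-zJ)^{-1}F,\qquad h=e_m'(I-zJ)^{-1}F .$$

The entries of $h$ are $(5z)^{m-j}/(1-z)^{m-j+1}$. Hence $\varphi(\theta)=\gamma\|h\|^2$ satisfies
$$\Big(\frac{\eta}{|1-z|}\Big)^{2m}\le\varphi(\theta)\le2\Big(\frac{\eta}{|1-z|}\Big)^{2m}. \tag{4.3}$$

Also $\det\mathcal D(z)=\det(I-zJ_\eta)/(1-z)^m$. By Jensen's formula, its log-modulus has mean zero on the circle. Using (4.2), (4.3) and $2|\theta|/\pi\le|1-z|\le|\theta|$, we get
$$\log\det R=\frac1{2\pi}\int_{-\pi}^{\pi}\log(1+\varphi)\,d\theta\asymp m\eta. \tag{4.4}$$
Since $m\eta\le c_0$ and $R\succeq I$, we may assume that $\|R\|\le\det R\le1.1$.

*Step 2: separation.* For all $y$ and $u$,
$$\|y\|_P\le\|y+Fu\|_P+(\|R\|-1)^{1/2}\|u\| .$$
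By Cauchy–Schwarz, $\|y\|_P^2\le\|R\|\,v(y)$. Then (4.1) gives $\|Jx\|_P^2\le1.1\|x\|_P^2$. Because $5e_{j+1}=Je_j-e_j$, it follows that $\|e_{j+1}\|_P\le\|e_j\|_P/2$. Moreover $P_{11}\le\det R-1\le Cm\eta$. Therefore
$$P_{jj}\le C4^{-j}m\eta,\qquad \|(J-J_\eta)e_j\|\le(\|R\|-1)^{1/2}\|Je_j\|_P\le C2^{-j}m\eta. \tag{4.5}$$

On the other hand, $\det J_\eta=\det(I-KF)=1/\det R$. The eigenvalues $\lambda_i$ of $J_\eta$ lie in the unit disc, so (4.4) gives
$$\operatorname{tr}(J-J_\eta)\ge\sum_i(1-|\lambda_i|)\ge1-\prod_i|\lambda_i|\ge cm\eta .$$
By (4.5), a bounded number of diagonal entries carry half of this trace. Hence $\|J-J_\eta\|_{\max}\asymp m\eta$.

Choose $\eta_1=c_0m/T$, and let $\eta_2$ be a small constant multiple of $\eta_1$. Then
$$\|J_{\eta_1}-J_{\eta_2}\|_{\max}\ge cm^2/T. \tag{4.6}$$

*Step 3: the models are close after detrending.* Let $\bar X$ be the stationary solution of
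$$\bar X^t=J_\eta\bar X^{t-1}+F\xi^t+F_\perp w^t,$$
where $\xi^t\sim N(0,R^{-1})$ and $w^t\sim N(0,I)$ are independent white noises. Then
$$\bar X^t-J\bar X^{t-1}=Fu^t+F_\perp w^t,\qquad u^t=\xi^t-KJ\bar X^{t-1}.$$
Thus $(u^t,w^t)_{t=1}^T$ is a linear function of the data, and this function does not depend on $\eta$.

Let $\Pi$ project $\mathbb R^T$ onto the orthogonal complement of the polynomials of degree less than $m$. Apply it to each coordinate of $u$. We compare the law of $(\Pi u,w)$ with its law when $(u,w)$ is standard white noise. Split $u=u_\xi+u_w$ into the parts driven by $\xi$ and by $w$.

The impulse response of $u_w$ to $e_j$ is the optimal control from the initial state $e_j$. Its energy is at most $P_{jj}$. By (4.5) and $4^{-\ell}\le m^{-2}$,
$$\mathbb E\sum_{t=1}^T\|u_w^t\|^2\le T\sum_{j>\ell}P_{jj}\le Cc_0 .$$

The process $u_\xi$ is obtained from $\xi$ by the filter $\mathcal D^{-1}$. By (4.2), its spectral density is $(I+\gamma h^*h)^{-1}/2\pi$. The covariance of $\Pi u_\xi$ is therefore $\Pi-Q$, where $Q\succeq0$ and
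$$\operatorname{tr}Q=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\varphi}{1+\varphi}\,\big\|\Pi(e^{it\theta})_{t=1}^T\big\|^2\,d\theta .$$
For $|\theta|\le m/(2eT)$, Taylor's formula bounds the squared norm by $T4^{-m}$. For other $\theta$, bound it by $T$ and use (4.3). This gives
$$\operatorname{tr}Q\le\frac{m4^{-m}}{2\pi e}+(\pi ec_0)^{2m}\le0.02 .$$

Condition on the whole process $w$, and use the convexity of the Kullback–Leibler divergence. The divergence from the white noise law is at most $\{(\operatorname{tr}Q)^2+Cc_0\}/2$. For small $c_0$, Pinsker's inequality shows that the laws of $(\Pi u,w)$ under $\eta_1$ and $\eta_2$ are within $0.1$ in total variation.

For a subspace $\mathcal T$ of trajectories on $\{0,\dots,T\}$, let $\delta(\mathcal T)$ be the total variation distance between the two laws of the projection of $\bar X$ onto $\mathcal T^\perp$. The two laws of $\bar X$ are nondegenerate Gaussians, so $\delta$ is continuous on subspaces of a given dimension.

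For a shift-invariant space $\mathcal P$ of scalar sequences, let $\mathcal T(\mathcal P)$ consist of the trajectories whose coordinates lie in $\mathcal P$ and satisfy
$$x_j^t=x_j^{t-1}+5x_{j-1}^{t-1}\qquad\text{for }j>\ell .$$
These are parametrized by $x_1,\dots,x_{\ell-1},x_m\in\mathcal P$.

Let $\mathcal P_0$ be the polynomials of degree less than $2m$. If a trajectory has $\Pi u=0$ and $w=0$, then its $j$th coordinate is a polynomial of degree at most $m+j-1$. It therefore lies in $\mathcal T(\mathcal P_0)$. Consequently the projection onto $\mathcal T(\mathcal P_0)^\perp$ is a function of $(\Pi u,w)$, and $\delta(\mathcal T(\mathcal P_0))\le0.1$.

For distinct $\omega_1,\dots,\omega_m\in(0,\pi)$, let $\mathcal P_\omega$ be spanned by the sequences $\cos\omega_it$ and $\sin\omega_it$. This is the solution space of a recurrence whose characteristic polynomial tends to $(z-1)^{2m}$ as $\omega\to0$. Hence $\mathcal T(\mathcal P_\omega)\to\mathcal T(\mathcal P_0)$. Fix $\omega$ such that $\delta(\mathcal T(\mathcal P_\omega))\le0.2$.

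*Step 4: placing the trend inside a stable VAR.* Let $O$ be the block diagonal matrix of rotations by $\omega_1,\dots,\omega_m$. For $\rho<1$, let
$$U^t=\rho OU^{t-1}+\zeta^t$$
be stationary and independent of $\bar X$, with $\zeta^t\sim N(0,I_{2m})$.

Draw $\Psi\in\mathbb R^{\ell\times2m}$ independently and uniformly from the Frobenius ball of radius $1/20$. Define $\Phi\in\mathbb R^{m\times2m}$ by taking its rows $1,\dots,\ell-1,m$ from $\Psi$, and by setting
$$\Phi_{j-1}=\Phi_j(\rho O-I)/5\qquad\text{for }j>\ell .$$
Then $\|\Phi\|\le0.055$. Put $X^t=\bar X^t+\Phi U^t$.

Given $\Psi$, the process $(X,U)$ is a stationary, stable VAR(1) with transition matrix
$$\begin{pmatrix}J_\eta&\rho\Phi O-J_\eta\Phi\\0&\rho O\end{pmatrix}.$$
Rows $j>\ell$ of the upper right block vanish, which gives the stated sparsity. The matrix has norm less than $8$, so $\mu_{\max}\le81$. The innovation is $(F\xi^t+F_\perp w^t+\Phi\zeta^t;\ \zeta^t)$, and its covariance has eigenvalues in $[0.8,1.2]$. Multiply the process by $\sqrt{1.5}$ and append independent white noise coordinates. The resulting model has the first two required properties.

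It remains to compare the two mixtures over $\Psi$ as $\rho\uparrow1$. Write $U^0=g/\sqrt{1-\rho^2}$, with $g$ standard Gaussian. Then $\sqrt{1-\rho^2}\,U^t\to O^tg$ almost surely.

Condition on $U$, whose law is the same under both hypotheses. Let $M_\rho$ be the linear map $\Psi\mapsto(\Phi U^t)_{t=0}^T$. Almost surely, $\sqrt{1-\rho^2}\,M_\rho$ converges to an injective map with range $\mathcal T(\mathcal P_\omega)$. Write
$$X=\bar X^\perp+M_\rho(\Psi+M_\rho^+\bar X),$$
where $\bar X^\perp$ is orthogonal to the range of $M_\rho$, and $M_\rho^+$ is the pseudoinverse.

We have $M_\rho^+\bar X\to0$, and $\Psi$ has a density. Replacing $\Psi+M_\rho^+\bar X$ by $\Psi$ therefore changes the law by $o(1)$ in total variation. The conditional distance between the two mixtures thus has upper limit at most $\delta(\mathcal T(\mathcal P_\omega))\le0.2$. By bounded convergence, the unconditional distance is at most $1/3$ for $\rho$ close to one.

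Every test between the two mixtures then errs with probability at least $1/3$ under one of them. Together with (4.6), this proves the proposition. ∎

## 5. Discussion

Over the class of all stable models, the stability factor can be removed from the leading term of the error. In exchange one pays an additive term of order $k^4/N^2$, which no estimate can avoid when $\Sigma$ is unknown.

Several questions remain open. The bounds in Theorem 1.1 differ by powers of $\log k$, and our proof of part (b) gives a constant exponential in $d$. The polynomial-time estimate needs more observations than the optimal one, and we do not know whether this gap is necessary. We have not settled the case of known $\Sigma$ with $d\ge2$. Under row sparsity alone, we have determined the sample size for consistency, but not the exact rate.

## Appendix: Remaining proofs

*Proof of Proposition 3.1.* We first record a basic inequality. Let $\Delta=B-\bar B$ have row supports $S_j$. Let $g$ be the residual sum of squares of $\bar B$ minus that of $B$. Then $g=\|\mathcal X\Delta'\|_F^2+2\langle E,\mathcal X\Delta'\rangle$. By Cauchy–Schwarz,
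$$\|\mathcal X\Delta'\|_F^2\le2\max\{g,0\}+4\sum_j\|P_{S_j}E_j\|^2, \tag{A.1}$$
where $E_j$ is the $j$th column of $E$.

(a) Here $g\le0$ and $\sum_j|S_j|\le2k$. Apply Proposition 2.4 to each row with $r=|S_j|$.

(b) A coordinate whose row of $B$ is zero is white noise, and at most $k$ rows are nonzero. With high probability, every coordinate outside $\mathcal I_0$ therefore satisfies $\sum_t(X_j^t)^2\le CN$. Likewise $\|E_j\|^2\le CN$ for all $j$. The entries of $B$ are bounded by $\sqrt\mu$. Comparing $\check B(\mathcal I_0)$ with the restriction of $B$ to $\mathcal I_0$ shows that initially $g\le Ck^2N\le CN^3$.

Suppose that $g>0$ at a current set $\mathcal I$. Let $\Delta=B-\check B(\mathcal I)$, and let $\hat E$ be the residual matrix. Then
$$\langle\hat E,\mathcal X\Delta'\rangle=\tfrac12\big(g+\|\mathcal X\Delta'\|_F^2\big)\ge\sqrt g\,\|\mathcal X\Delta'\|_F .$$
The block of $\Delta$ inside $\mathcal I$ contributes nothing to the left side. Outside that block, $\Delta=B$. Divide this outer part into pieces $\Delta^{(a)}$ of two kinds:

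- for each $j\notin\mathcal I$, the part of row $j$ in the columns belonging to $\mathcal I_0$;
- each remaining nonzero entry separately.

Each piece can be fitted after one greedy step. Entries of the second kind lie in columns of norm at most $C\sqrt N$, and there are at most $k$ of them. A piece of the first kind is a row of $\Delta$ minus such entries, and there are at most $k$ nonzero pieces of this kind. Hence, by Proposition 2.3,
$$\sum_a\|\mathcal X\Delta^{(a)\prime}\|_F\le\sqrt k\,\|\mathcal X\Delta'\|_F+C\sqrt{Nk}\,\|\Delta\|_F\le C\sqrt k\,\|\mathcal X\Delta'\|_F .$$

Some nonzero piece thus satisfies
$$\langle\hat E,\mathcal X\Delta^{(a)\prime}\rangle\ge c\sqrt{g/k}\ \|\mathcal X\Delta^{(a)\prime}\|_F .$$
A line search along it reduces the residual sum of squares by at least $c^2g/k$. After $Ck\log N$ steps we have $g\le1$. The final $\Delta$ has at most $m$ nonzero rows, each with at most $dm$ nonzero entries. Now use (A.1) and Proposition 2.4. ∎

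*Proof of Proposition 3.2.* Let $\tilde A$ be the companion matrix of $B$, and let $\iota=(I_p;0;\dots;0)$. Since $\|B\|\le\sqrt\mu$, we have $\|\tilde A\|\le C$. The true prediction errors are
$$z_t=x_t-\tilde A^dx_{t-d}=\sum_{h=1}^d\tilde A^{h-1}\iota\,\varepsilon^{t-h}.$$
The map from $z_t$ to $(\varepsilon^{t-1};\dots;\varepsilon^{t-d})$ is a finite section of the block Toeplitz operator of $\mathcal A$. Its norm is at most $\sqrt\mu$. Hence $\Gamma_z=\operatorname{Cov}(z_t)$ satisfies $I/\mu\preceq\Gamma_z\preceq CI$.

Let $Z$ and $E^{(h)}$ have rows $z_t'$ and $(\varepsilon^{t-h})'$, for $2d\le t\le T$. Fix a small constant $\epsilon$. With high probability, the following hold.

1. The conclusion of Proposition 2.3 holds for $dm$-sparse vectors.
2. For all $dm$-sparse $v$ and $0\le h\le d$,
$$|v'(Z'Z/n-\Gamma_z)v|\le\epsilon\|v\|^2,\qquad \|E^{(h)}v\|^2\le Cn\|v\|^2 .$$
Moreover $\|E^{(0)\prime}Z/n\|_{\max}\le C\sqrt{\log p/N}$.
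3. Let $|\mathcal I|\le m$, and let $P$ project onto the span of the columns of $(x_{t-d}')_t$ that belong to $\mathcal I$. For $0\le h\le d$ and all $2m$-sparse $u$,
$$\|PE^{(h)}u\|^2\le CD\|u\|^2 .$$

Item 2 follows from the Hanson–Wright inequality and nets, since $z_t$ is a finite moving average with bounded coefficients. Item 3 is Proposition 2.4 after a shift of time. For $k$-sparse $v$, each vector $\iota'(\tilde A^{h-1})'v$ is $3k$-sparse. Item 3 therefore also gives $\|PZv\|^2\le CD\|v\|^2$.

Now fix a pilot. Put $\Delta=B-\check B$ and $\mathcal I=\mathcal I(B)\cup\mathcal I(\check B)$. Item 1 gives $\|\Delta\|_F^2\le CD/N\le1$, so $\|\check A\|\le C$. We have
$$\hat z_t=z_t+r_t,\qquad \hat y_t=B\hat z_t+\varepsilon^t+g_t,$$
where
$$r_t=(\tilde A^d-\check A^d)x_{t-d},\qquad g_t=\Delta\check A^dx_{t-d}.$$
The matrices $\tilde A^d$ and $\check A^d$ have zero columns outside $\mathcal I$. The matrices $R$ and $G$ with rows $r_t'$ and $g_t'$ therefore satisfy $PR=R$ and $PG=G$.

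Telescoping gives
$$r_t=\sum_{h=1}^d\Big\{(\check A^{h-1}-\tilde A^{h-1})\iota\,\varepsilon^{t-h}+\check A^{h-1}\iota\,\Delta x_{t-h}\Big\},\qquad g_t=\Delta x_t-\Delta z_t-\Delta r_t .$$
Each matrix $(\check A^{h-1}-\tilde A^{h-1})\iota$ has Frobenius norm at most $C\|\Delta\|_F$, and has zero columns outside $\mathcal I$. Item 2 and the definition of a pilot now give
$$\|R\|_F+\|G\|_F\le C\sqrt D .$$

Put $H=(E^{(0)\prime}R+G'Z+G'R)/n$. For a $k$-sparse matrix $\Theta$, item 3 gives
$$n|\langle\Theta,H\rangle|\le\|PE^{(0)}\Theta\|_F\|R\|_F+\|G\|_F\|PZ\Theta'\|_F+\|G\|_F\|R\|_F\|\Theta\|_F\le CD\|\Theta\|_F .$$
Sort the entries of a general $\Theta$ by size and split them into blocks of $k$. This yields
$$|\langle\Theta,H\rangle|\le b\big(\|\Theta\|_F+\|\Theta\|_1/\sqrt k\big),\qquad b=CD/N .$$

Take $\Theta=\hat B-B$, and let $S$ be the support of $B$. The assumption on $\lambda$ ensures that
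$$2\|E^{(0)\prime}Z/n\|_{\max}+2b/\sqrt k\le\lambda/2 .$$
Comparing the objective (3.1) at $\hat B$ and at $B$ gives
$$\frac1n\|(Z+R)\Theta'\|_F^2\le2\lambda\sqrt k\,\|\Theta\|_F-\frac\lambda2\|\Theta_{S^c}\|_1. \tag{A.2}$$
In particular, $\|\Theta\|_1\le5\sqrt k\,\|\Theta\|_F$.

By Loh and Wainwright (2012, Lemma 12), a quadratic form bounded in modulus by $\epsilon$ on $2k$-sparse unit vectors is bounded everywhere by $27\epsilon(\|v\|^2+\|v\|_1^2/k)$. Applying this to each row of $\Theta$, with $\epsilon$ small, gives
$$\frac1n\|Z\Theta'\|_F^2\ge\frac{\|\Theta\|_F^2}{2\mu}.$$
Also $\|R\Theta'\|_F\le C\sqrt D\,\|\Theta\|_F$. Since $N\ge CD$, the left side of (A.2) is at least $\|\Theta\|_F^2/(8\mu)$. Hence $\|\Theta\|_F\le16\mu\sqrt k\,\lambda$. ∎

*Proof of Proposition 3.3.* Fix $\mathcal I\supseteq\mathcal I(B)$ with $|\mathcal I|\le4k$. Then $X_{\mathcal I}$ is itself a VAR(1) process, with transition matrix $A=B_{\mathcal{II}}$ and error precision $\Omega=\Omega_{\mathcal I}$.

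Condition on $X_{\mathcal I}$ at all observed times other than the response times $t=1,4,7,\dots$. The $n\asymp N$ responses are then independent and Gaussian. Their precision is $H=\Omega+A'\Omega A$, and their means are
$$H^{-1}\big(\Omega AX_{\mathcal I}^{t-1}+A'\Omega X_{\mathcal I}^{t+1}\big).$$
This is a linear model with fixed design, and $I/\kappa\preceq H\preceq(1+\mu)I$.

The process $(X^{3i};X^{3i+2})_i$ has spectral density at least $I/(2\pi\mu)$. By Proposition 2.3, with high probability all the Gram matrices, for all $\mathcal I$, have smallest eigenvalue at least $cn$. Now write
$$\hat C_{\mathcal I}-\hat V_{\mathcal I}\Omega A=(\hat C_{\mathcal I}-H^{-1}\Omega A)-(\hat V_{\mathcal I}-H^{-1})\Omega A .$$

Fix $\Theta$ with $\|\Theta\|_F\le1$, and take the inner product with $\Omega\Theta$. When the Gram matrix for $\mathcal I$ is bounded below as above, the first term is conditionally centered Gaussian with variance at most $C/n$. The second is a centered linear functional of a Wishart matrix. By the Hanson–Wright inequality, their sum is at most $C(\sqrt{x/n}+x/n)$ with probability at least $1-4e^{-x}$.

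Take $x=Ck\log p$, and apply a union bound over $\mathcal I$, over supports and over nets. With high probability,
$$\tau(B)\le C\sqrt{k\log p/N}.$$
In the same way, $\hat V_{\mathcal I}\succeq H^{-1}/2$ for all these $\mathcal I$.

Finally, take $\mathcal I=\mathcal I(B)\cup\mathcal I(\hat B)$, $\Delta=(\hat B-B)_{\mathcal{II}}$ and $\Theta=\Delta/\|\Delta\|_F$. Then
$$c\|\Delta\|_F\le\langle\Omega\Theta,\hat V_{\mathcal I}\Omega\Delta\rangle\le\tau(B)+\tau(\hat B)\le2\tau(B)+1/N .\qquad∎$$

*Proof of Proposition 3.4.* Apply (2.1) with $x=Cs\log q$. With high probability, $\|P_SE_j\|^2\le C\kappa s^2\log(qN)$ for all $j$ and all $|S|\le2s$. The version of (A.1) for a single row gives $\|\mathcal X(\hat B_j-B_j)'\|^2\le C\kappa s^2\log(qN)$. Proposition 2.3 with $m=2s$ completes the proof. ∎

*Proof of Proposition 4.2.* We may assume that $T\ge k\log p$. Put $r=\lfloor k/2\rfloor$ and $a^2=c\log p/T$. For each map $\sigma:\{1,\dots,r\}\to\{r+1,\dots,p\}$, let
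$$X_j^t=aX_{\sigma(j)}^{t-1}+\varepsilon_j^t\qquad\text{for }j\le r .$$
Let the other coordinates be white noise, and take $\Sigma=I$. These models belong to $\mathcal V(k)$.

Conditioning on the white noise coordinates shows that each model has Kullback–Leibler divergence at most $(T+1)ra^2/2$ from the model $B=0$. A greedy packing gives at least $(p-r)^{r/4}$ maps that differ pairwise in at least $r/4$ places. The corresponding matrices have squared Frobenius distances at least $ra^2/2$. For small $c$, Fano's inequality gives an error probability of at least $1/3$. ∎
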